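# Prolific permutations at every scale: a complete expansion and the hard-square free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P(n,d)$ be the probability that a random permutation of length $n$ has minimum Manhattan distance at least $d+2$. We expand $\log P(n,d)$ to all orders, uniformly for $d\le c\sqrt n$. The second term shows that the known asymptotic $e^{-d^2-d}$ breaks down at $d\asymp n^{1/4}$. We also determine $\log P(n,d)$ asymptotically throughout the range where $P(n,d)>0$, in terms of the free energy of parallel hard squares. The expansion comes from a zero-free theorem that applies to any bounded-degree family of forbidden pairs in a permutation matrix.

## 1. Introduction

For $\pi\in S_n$ with $n\ge2$, put
$$\operatorname{br}(\pi)=\min_{i<j}\bigl(|i-j|+|\pi(i)-\pi(j)|\bigr).$$
For an integer $d\ge1$ and uniformly random $\pi$, write
$$P(n,d)=\Pr(\operatorname{br}(\pi)\ge d+2),\qquad \lambda=d^2+d .$$

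Bevan, Homberger and Tenner [3] proved that $\operatorname{br}(\pi)\ge d+2$ exactly when $\pi$ is *$d$-prolific*, meaning that all deletions of $d$ entries give different patterns. They also proved that
$$P(n,d)>0\iff n\ge d^2/2+2d+1. \tag{1}$$
We call such pairs $(n,d)$ *feasible*. Thus $d$ ranges up to about $\sqrt{2n}$.

### Previous results

Blackburn, Homberger and Winkler [4, Theorem 1] proved that
$$P(n,d)=e^{-\lambda}+O\bigl((\log n)^6e^{\lambda}/n\bigr)\qquad\text{for } d=O(\log n).$$
This settled a conjecture of Bevan, Homberger and Tenner for fixed $d$. It gives an asymptotic formula for $d$ up to about $\sqrt{(\log n)/2}$.

A stronger estimate follows from a general theorem of Lu and Székely [10, Theorem 5]. Apply it to the family of close pairs of cells, with $r=2$, $\epsilon=O(\lambda/n)$ and $\mu=\lambda+O(d^3/n)$ in their notation. It gives
$$\log P(n,d)=-\lambda+O(d^4/n)\qquad\text{for } d=o(\sqrt n). \tag{2}$$
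In particular $P(n,d)\sim e^{-\lambda}$ for $d=o(n^{1/4})$.

We regard (2) as the state of the art. Lu and Székely point out that their method cannot supply a second term. We know of no earlier result that gives such a term for growing $d$, or that determines $\log P(n,d)$ asymptotically when $d\asymp\sqrt n$.

### New results

Implied constants in the theorems are absolute, except as shown by subscripts.

**Theorem 1 (expansion to all orders).** There are quasi-polynomials $a_j(d)$ of degree at most $2j+2$ such that, for all $K\ge1$, $d\ge1$ and $n\ge48000\,d^2$,
$$\log P(n,d)=\sum_{j=0}^{K-1}\frac{a_j(d)}{n^j}+O_K\!\left(\frac{d^{2K+2}}{n^K}\right).$$
The first two are $a_0(d)=-d^2-d$ and
$$a_1(d)=-\frac{9d^4+14d^3-6d^2-20d}{24}-\mathbf 1_{d\text{ odd}}\,\frac{2d-1}{8}.$$
In the same range, $\log P(n,d)$ equals a convergent series $\sum_{m\ge1}c_m$, defined in Section 2, with $|c_m|\le n(12000\lambda/n)^m\le n2^{-m}$.

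So for $d\le n^{1/2-\varepsilon}$, finitely many of the $a_j$ determine $P(n,d)$ up to a factor $1+o(1)$. For every $d\le\sqrt{n/48000}$, the first $\lceil2\log_2n\rceil$ terms $c_m$ determine it up to a factor $1+O(1/n)$.

The case $K=2$ gives
$$P(n,d)\sim\exp\Bigl(-d^2-d-\frac{3d^4}{8n}\Bigr)\qquad\text{for } d=o(n^{1/3}).$$
It also shows that, for $d=o(\sqrt n)$, we have $P(n,d)\sim e^{-\lambda}$ if and only if $d=o(n^{1/4})$.

The next two theorems cover every feasible pair.

**Theorem 2 (a uniform estimate).** For all feasible $(n,d)$,
$$P(n,d)=\Bigl(1-\frac{\lambda}{2n}\Bigr)^{2n}\exp\bigl(O(d^4/n)\bigr).$$

Let $q_N(\eta)$ be the probability that $N$ independent uniform points of $[0,\sqrt N]^2$ have pairwise $L^1$ distances at least $\sqrt{2\eta}$. This says that parallel squares of area $\eta$, tilted by $45^\circ$ and centred at the points, do not overlap.

We use the classical thermodynamic limit for hard particles below close packing ([6], [11, §3.4]). For this model it states that
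$$f(\eta)=-\lim_{N\to\infty}\frac1N\log q_N(\eta) \tag{3}$$
exists, and is finite and continuous, for $0<\eta<1$. The function $f$ is the excess free energy of parallel hard squares.

**Theorem 3 (the exact exponent).** As $n\to\infty$, uniformly over all $d$ for which $(n,d)$ is feasible,
$$\log P(n,d)=-(1+o(1))\,n\,f\Bigl(\frac{\lambda}{2n}\Bigr).$$

The proof of Theorem 1 also applies to the minimum jump $\operatorname{mj}(\pi)=\min_i|\pi(i+1)-\pi(i)|$. For this statistic, [4, Theorem 2] gives an expansion with additive error for $d=O(\log n)$, and [10] gives the case $K=1$ below for $d=o(n)$.

**Theorem 4 (minimum jump).** There are numbers $b_j(d)=O_j(d^{j+1})$, with $b_0=-2d$ and $b_1=d-d^2$, such that for all $K\ge1$, $d\ge 1$ and $n\ge48000\,d$,
$$\log\Pr(\operatorname{mj}(\pi)\ge d+1)=\sum_{j=0}^{K-1}\frac{b_j(d)}{n^j}+O_K\!\left(\frac{d^{K+1}}{n^K}\right).$$

We have not optimised the numerical constants. For $n<48000\,d^2$ our results determine $\log P(n,d)$ asymptotically, but not $P(n,d)$ itself.

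### Methods and credit

The ratio induction in Section 2 is the standard one of Shearer and Dobrushin; see [12]. Passing from a zero-free disc to a truncated logarithm is Barvinok's method [1]. What adapts these tools to permutations is an application of the Grace–Walsh–Szegő theorem.

In Section 3 we combine an a priori bound with rationality in $n$, as in the polynomial method of [5]. The behaviour $f(\eta)\sim-2\log(1-\eta)$ as $\eta\to1$ is the classical free-volume law; see Hoover [7] for bounds of this kind. We prove the finite form that we need. For recent cluster expansions of permanents, where the constraints concern single cells, see [8, 9].

## 2. A zero-free disc

Call the elements of $[n]^2$ *cells*. A *placement* is a set of cells with no two in the same row or column. Write $(n)_k=n(n-1)\cdots(n-k+1)$ and $G_\pi=\{(i,\pi(i)):i\in[n]\}$.

Let $H$ be any graph on the cells, and let $P_H$ be the probability that $G_\pi$ is independent in $H$. For a set $S$ of cells, define
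$$\omega(S)=\sum_{\substack{I\subseteq S\\ I\text{ independent}}}(-1)^{|S|-|I|},\qquad \rho(S)=|S|-\#\{\text{components of }H[S]\}.$$
Over the components of $H[S]$, the function $\omega$ is multiplicative and $\rho$ is additive. We have $\omega(\emptyset)=1$ and $|\omega(S)|\le2^{|S|}$. Also $\omega(S)=0$ whenever $H[S]$ has an isolated vertex.

Define
$$Z(t)=\sum_{S\text{ a placement}}\frac{\omega(S)\,t^{\rho(S)}}{(n)_{|S|}}.$$
This polynomial has degree at most $n$, and $Z(0)=1$.

By Möbius inversion, $\sum_{S\subseteq G}\omega(S)$ is the indicator that $G$ is independent. A placement $S$ lies in $G_\pi$ with probability $1/(n)_{|S|}$. Hence
$$Z(1)=P_H.$$

Write $Z(t)=1+\sum_{m\ge1}s_mt^m$ and, near $t=0$, $\log Z(t)=\sum_{m\ge1}c_mt^m$. Only placements of at most $2m$ cells contribute to $s_m$, and hence to $c_m$.

**Theorem 5.** Suppose that $H$ has maximum degree at most $\Delta$, where $1\le\Delta\le n$. Put $R=n/(6000\Delta)$. Then $Z(t)\ne0$ for $|t|\le R$, and
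$$|c_m|\le nR^{-m}\qquad(m\ge1). \tag{4}$$
If $R\ge2$, then $\log P_H=\sum_{m\ge1}c_m$ and
$$\Bigl|\log P_H-\sum_{m\le K}c_m\Bigr|\le2nR^{-K-1}. \tag{5}$$

*Proof.* Fix a complex number $t$ with $|t|\le R$.

**Step 1: multiplicative weights.** Fix a complex $\zeta$ with $|\zeta|\le4/n$. Put $u(S)=\omega(S)t^{\rho(S)}\zeta^{|S|}$. For $U\subseteq[n]^2$, let $\Xi_U$ be the sum of $u(S)$ over all placements $S\subseteq U$. We prove by induction on $|U|$ that
$$\Xi_U\ne0,\qquad \Bigl|\frac{\Xi_U}{\Xi_{U\setminus\{p\}}}-1\Bigr|\le\frac1{5n}\quad\text{for all }p\in U. \tag{6}$$
The base case is $\Xi_\emptyset=1$.

For a placement $\gamma$, let $N(\gamma)$ consist of the cells that share a row or column with a cell of $\gamma$, or are adjacent to one. Then $\gamma\subseteq N(\gamma)$ and $|N(\gamma)|\le3n|\gamma|$. Splitting off the component that contains $p$ gives
$$\Xi_U=\Xi_{U\setminus\{p\}}+\sum_\gamma u(\gamma)\,\Xi_{U\setminus N(\gamma)}.$$
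Here $\gamma$ runs over the connected placements in $U$ with $p\in\gamma$ and $|\gamma|\ge2$.

If $|\gamma|=k$, then $U\setminus N(\gamma)$ is obtained from $U\setminus\{p\}$ by deleting at most $3nk$ cells. The induction hypothesis and Bernoulli's inequality give
$$\Bigl|\frac{\Xi_{U\setminus N(\gamma)}}{\Xi_{U\setminus\{p\}}}\Bigr|\le\Bigl(1-\frac1{5n}\Bigr)^{-3nk}\le(5/4)^{3k}\le2^k.$$

At most $(4\Delta)^{k-1}$ connected $k$-sets contain $p$. Indeed, there are at most $4^{k-1}$ rooted plane trees on $k$ vertices, and each has at most $\Delta^{k-1}$ embeddings in $H$ with its root at $p$. Therefore
$$\Bigl|\frac{\Xi_U}{\Xi_{U\setminus\{p\}}}-1\Bigr|\le\sum_{k\ge2}(4\Delta)^{k-1}\,2^k|t|^{k-1}\Bigl(\frac4n\Bigr)^k2^k=\frac{16}{n}\sum_{k\ge2}\Bigl(\frac{64\Delta|t|}{n}\Bigr)^{k-1}\le\frac1{5n},$$
because $64/6000<1/81$. This proves (6).

**Step 2: replacing $\zeta^k$ by $1/(n)_k$.** As a polynomial in $\zeta$, $\Xi_{[n]^2}$ has constant term $1$ and degree at most $n$. By Step 1 it has no zero with $|\zeta|\le4/n$. Thus
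$$\Xi_{[n]^2}=\prod_{i=1}^n(1+z_i\zeta),\qquad|z_i|\le n/4,$$
where some $z_i$ may be zero. Comparing coefficients gives
$$Z(t)=\sum_{k=0}^n\frac{e_k(z_1,\dots,z_n)}{(n)_k},$$
where $e_k$ is the $k$th elementary symmetric polynomial.

We now use the Grace–Walsh–Szegő theorem [13]: if $F$ is a symmetric polynomial that is affine in each variable, and $z_1,\dots,z_n$ lie in a closed disc, then $F(z_1,\dots,z_n)=F(z,\dots,z)$ for some $z$ in that disc. It yields a $z$ with $|z|\le n/4$ and
$$Z(t)=\sum_{k=0}^n\binom nk\frac{z^k}{(n)_k}=\sum_{k=0}^n\frac{z^k}{k!}.$$
Consequently
$$|e^z-Z(t)|\le\sum_{k>n}4^{-k}\frac{n^k}{k!}<(e/4)^n<e^{-n/4}\le|e^z|,$$
so $Z(t)\ne0$.

**Step 3: the logarithm.** Write $Z(t)=\prod_i(1-t/t_i)$. There are at most $n$ factors, and each $|t_i|>R$. Then $c_m=-\frac1m\sum_it_i^{-m}$, which gives (4). If $R\ge2$, the real series $\sum c_m$ converges and its exponential is $Z(1)=P_H$. Summing (4) over $m>K$ gives (5). ∎

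## 3. Proofs of Theorems 1 and 4

Let $V\subset(\mathbb Z\setminus\{0\})^2$ be finite and nonempty, with $V=-V$. Join two cells of $[n]^2$ when their difference lies in $V$. Write $P_V(n)$, $s_m(n)$ and $c_m(n)$ for the resulting quantities from Section 2.

Let $\Lambda$ be an integer such that $|V|\le\Lambda$ and $V\subseteq[-\Lambda,\Lambda]^2$.

### 3.1 A uniform expansion

**Proposition 6.** There are numbers $a_j(V)=O_j(\Lambda^{j+1})$ such that, for $K\ge1$ and $n\ge12000\Lambda$,
$$\log P_V(n)=\sum_{j<K}\frac{a_j(V)}{n^j}+O_K\!\left(\frac{\Lambda^{K+1}}{n^K}\right).$$

*Proof.* We first show that $c_m(n)$ is a rational function of $n$ for $n\ge4m\Lambda$. We have
$$s_m(n)=\sum_{k=m+1}^{2m}\frac{A_{m,k}(n)}{(n)_k},$$
where $A_{m,k}(n)$ is the sum of $\omega(S)$ over placements with $|S|=k$ and $\rho(S)=m$.

A placement of size $k$ is specified by a pattern $\sigma\in S_k$, its columns $x_1<\dots<x_k$, and its rows $y_1<\dots<y_k$. Let $D-1$ be the largest absolute value of a coordinate in $V$. Define the truncated gaps
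$$g_i=\min(x_{i+1}-x_i,D),\qquad g_i'=\min(y_{i+1}-y_i,D).$$
The triple $(\sigma,g,g')$ determines the graph $H[S]$.

Suppose that $g$ has sum $|g|$ and has $\ell$ entries equal to $D$. For $n\ge|g|$, the number of column sets with truncated gaps $g$ is
$$\binom{n-|g|+\ell}{\ell+1}. \tag{7}$$
The same formula holds for rows. Since $|g|<4m\Lambda$, each $A_{m,k}$ is a polynomial in $n$ for $n\ge4m\Lambda$.

Now $c_m$ is a polynomial of total degree at most $m$ in $s_1,\dots,s_m$. So $((n)_{2m})^m\,c_m(n)$ is a polynomial in $n$ for $n\ge4m\Lambda$.

Put $h=\Lambda/n$. By (4),
$$|c_m(n)|\le6000^m\Lambda h^{m-1}. \tag{8}$$
In particular, $c_m(n)$ is bounded as $n\to\infty$. It follows that
$$F_m(h)=\frac{((n)_{2m})^m}{n^{2m^2}}\cdot\frac{c_m(n)}{\Lambda}$$
is a polynomial in $h$ of degree at most $2m^2$.

By (8), $|F_m(1/i)|\le6000^m$ for $i=4m,\dots,4m+2m^2$. These nodes depend only on $m$. Lagrange interpolation therefore shows that every coefficient of $F_m$ is $O_m(1)$, uniformly in $V$ and $\Lambda$. Hence
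$$\psi_m(h)=F_m(h)\prod_{i=0}^{2m-1}(1-ih/\Lambda)^{-m}$$
is holomorphic and $O_m(1)$ on the complex disc $|h|\le1/(4m)$. We have $c_m(n)=\Lambda\psi_m(\Lambda/n)$ for $n\ge4m\Lambda$. By (8), $\psi_m$ vanishes to order at least $m-1$ at $0$.

Define
$$a_j(V)=\Lambda^{j+1}\sum_{m=1}^{j+1}[h^j]\,\psi_m(h).$$
This is the coefficient of $n^{-j}$ in the expansion of $c_1+\dots+c_{j+1}$ at infinity. By Cauchy's estimates it is $O_j(\Lambda^{j+1})$.

Let $n\ge12000\Lambda$. If $h\le1/(8K)$, expand $\psi_1,\dots,\psi_K$ with remainders $O_K(h^K)$ and apply (5). The total error is $O_K(\Lambda h^K)$, as required.

If $h>1/(8K)$, then $\log P_V(n)$ and all the terms $a_j(V)/n^j$ with $j<K$ are $O_K(\Lambda)=O_K(\Lambda h^K)$. So the estimate holds in this case too. ∎

### 3.2 The first two coefficients

Put $\kappa=|V|/2$ and $L=\frac12\sum_{(a,b)\in V}(|a|+|b|)$. Let $W_x$ count the ordered pairs in $V\times V$ with equal first coordinates. Define $W_y$ in the same way for second coordinates, and put $W=W_x+W_y$. Let $\tau$ be the number of three-element subsets of $\mathbb Z^2$, up to translation, whose pairwise differences all lie in $V$.

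**Lemma 7.** We have $a_0(V)=-\kappa$ and $a_1(V)=L-W/4-\tau$.

*Proof.* To identify the coefficients we may fix $V$ and let $n\to\infty$. In this proof, implied constants may depend on $V$.

The number of edges of $H$ is
$$E=\tfrac12\sum_{(a,b)\in V}(n-|a|)(n-|b|)=\kappa n^2-Ln+O(1).$$
An edge has $\omega=-1$, so
$$c_1=s_1=-\frac{E}{(n)_2}=-\kappa+\frac{L-\kappa}{n}+O(n^{-2}). \tag{9}$$

An induced path on three vertices has $\omega=1$, and a triangle has $\omega=2$. So $A_{2,3}$ is the number of two-edge paths whose vertices form a placement, minus the number of triangles. There are $4\kappa^2-W+2\kappa$ ordered pairs in $V\times V$ that differ in both coordinates. Hence
$$A_{2,3}=(2\kappa^2-W/2+\kappa-\tau)n^2+O(n).$$

Next, $2A_{2,4}$ counts the ordered pairs of edges that share no row or column and are not joined by a further edge.

All but $O(1)$ columns meet $2\kappa n+O(1)$ edges. Summing the squares of these numbers over all columns gives $4\kappa^2n^3+O(n^2)$. This counts twice each ordered pair of edges that occupy the same two columns, and there are $\frac12W_xn^3+O(n^2)$ such pairs. So $(4\kappa^2-W_x/2)n^3+O(n^2)$ ordered pairs share a column. The count for rows is the same with $W_y$ in place of $W_x$.

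Only $O(n^2)$ pairs share both a row and a column, or are joined by an edge. Thus
$$2A_{2,4}=E^2-(8\kappa^2-W/2)n^3+O(n^2).$$
Since $((n)_2)^2/(n)_4=1+4/n+O(n^{-2})$, we obtain
$$c_2=\frac{A_{2,3}}{(n)_3}+\frac{A_{2,4}}{(n)_4}-\frac{s_1^2}{2}=\frac{\kappa-W/4-\tau}{n}+O(n^{-2}).$$
Adding (9) proves the lemma. ∎

*Proof of Theorem 4.* Take $V=\{(\pm1,b):1\le|b|\le d\}$ and $\Lambda=4d$. Then $\kappa=2d$, $L=d^2+3d$, $W=8d^2+8d$ and $\tau=0$. Apply Proposition 6 and Lemma 7. ∎

*Proof of Theorem 1.* Take
$$V=\{(a,b):ab\ne0,\ |a|+|b|\le d+1\},\qquad\Lambda=|V|=2\lambda\le4d^2.$$
Theorem 5 gives the convergent series. Proposition 6 gives the expansion, with $a_j(d)=O_j(d^{2j+2})$. Lemma 7 gives $a_0=-\lambda$.

**Quasi-polynomiality.** Here $D=d+1$. Two cells of a placement are adjacent exactly when the truncated row and column gaps between them sum to at most $D$.

Fix the pattern $\sigma$, the induced graph, and the set of truncated gaps that equal $D$. The admissible $(g,g')$ are then the integer points in the $D$th dilate of a fixed bounded set. This set is defined by rational linear equations and by strict or weak rational linear inequalities.

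Ehrhart's theorem [2] says that the number of integer points in the $D$th dilate of a rational polytope is a quasi-polynomial in $D$. Strict inequalities are handled by inclusion–exclusion. Polynomial weights are also allowed, because a factor $g_i$ counts an extra integer variable in $(0,g_i]$.

By (7), the coefficients of each $A_{m,k}$ are therefore quasi-polynomials in $d$. Each $a_j$ is a fixed polynomial in finitely many of these coefficients, so it is a quasi-polynomial too. The bound $a_j=O_j(d^{2j+2})$ gives its degree.

**The value of $a_1$.** For $1\le|a|\le d$, exactly $2(d+1-|a|)$ vectors in $V$ have first coordinate $a$. Hence
$$L=\tfrac23\lambda(d+2),\qquad W=\tfrac83\lambda(2d+1),\qquad L-W/4=-\tfrac23(d^3-d).$$

To compute $\tau$, describe a triple by its pattern, its column gaps $p,q\ge1$ and its row gaps $r,s\ge1$. For each of the two monotone patterns, the condition is $p+q+r+s\le D$. This has $\binom{d+1}4$ solutions.

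The other four patterns are reflections of one another. For the pattern $132$, the conditions are
$$p+r+\max(q,s)\le D,\qquad q+s\le D.$$
Given $j=D-\max(q,s)$, there are $\binom j2$ choices of $(p,r)$ and $\min(2j,\,2d+1-2j)$ choices of $(q,s)$. With $k=\lfloor d/2\rfloor$, the number of solutions is
$$\begin{aligned}T&=\sum_{j=1}^d\binom j2(2d+1-2j)-\sum_{j=1}^k\binom j2(2d+1-4j)\\&=\binom{d+2}4+\binom{d+1}4-(2d-3k-1)\binom{k+1}3.\end{aligned}$$
Thus $\tau=2\binom{d+1}4+4T$, and Lemma 7 gives
$$a_1(d)=-\frac{(d^3-d)(5d+6)}{12}+4(2d-3k-1)\binom{k+1}3.$$
Substituting $k=d/2$ or $k=(d-1)/2$ gives the stated formula. ∎

**A numerical comparison.** We have $a_1(2)=-8$. The table compares the resulting approximation with the simulations in [4, Figure 2], which use $10^7$ permutations for each $n$. It plays no part in the proofs.

| $n$ | observed number with $\operatorname{br}\ge4$ | $10^7e^{-6-8/n}$ | $10^7e^{-6}$ |
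|---|---|---|---|
| 100 | 22979 | 22882 | 24788 |
| 200 | 23798 | 23816 | 24788 |
| 400 | 24276 | 24297 | 24788 |

## 4. Proof of Theorem 2

Take $n$ independent uniform points in an axis-parallel square, and replace each coordinate by its rank. The result is the graph of a uniform permutation, which we call the *rank permutation*. It is independent of the two sorted lists of coordinates.

Let $Q_n(s)$ be the probability that $n$ independent uniform points of $(0,n]^2$ have pairwise $L^1$ distances at least $s$. For $s>0$, scaling gives $Q_n(s)=q_n(s^2/2n)$.

**Lemma 8.** For every integer $w\ge1$,
$$P(n,d)\le(e^2w)^{\lceil n/w\rceil}\,Q_n(d+4-4w).$$

*Proof.* Partition $(0,n]$ into $\lceil n/w\rceil$ consecutive intervals, open on the left, of integer lengths $w_j\le w$. Let $\mathcal E$ be the event that, for every $j$, the $j$th interval contains exactly $w_j$ of the first coordinates and exactly $w_j$ of the second coordinates. The inequalities $(k/e)^k\le k!\le e\sqrt k\,(k/e)^k$ give
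$$\Pr(\mathcal E)=\Bigl(\frac{n!}{n^n}\prod_j\frac{w_j^{w_j}}{w_j!}\Bigr)^2\ge(e^2w)^{-\lceil n/w\rceil}.$$

On $\mathcal E$, each coordinate minus its rank lies in $(-w,w-1]$. So passing to ranks changes each $L^1$ distance by less than $4w-2$. Since $\mathcal E$ is independent of the rank permutation, $P(n,d)\Pr(\mathcal E)\le Q_n(d+4-4w)$. ∎

If $n\ge48000\,d^2$, Theorem 2 follows from Theorem 1 with $K=1$. So assume that $(n,d)$ is feasible and $n<48000\,d^2$. Then $d\asymp\sqrt n$ and $d^4/n\asymp n$.

Put $\delta=1-\lambda/2n$. It suffices to find absolute constants $c,C>0$ such that
$$(c\delta)^{2n}\le P(n,d)\le(C\delta)^{2n}. \tag{10}$$
Feasibility gives $2n\delta\ge3d+2$, so $\sqrt n=O(\delta n)$.

**Upper bound.** Lemma 8 with $w=1$ gives $P(n,d)\le e^{2n}Q_n(d)$. Apply the map $(x,y)\mapsto((x+y)/d,(x-y)/d)$. The points become uniform in a tilted square $\Omega$ of area $A=2n^2/d^2$ and diameter $O(\sqrt n)$. The constraint becomes that all pairwise $L^\infty$ distances are at least $1$.

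Let $M$ be the number of grid squares $[i,i+1)\times[j,j+1)$ that meet $\Omega$. Then $M=A+O(\sqrt n)$, and $A-n=(n/d^2)(2n\delta+d)$. Therefore
$$M-n=O(\delta n),\qquad M/A=O(1).$$

In an admissible configuration, each grid square contains at most one point. Fix one of the at most $M^n$ assignments of the points to distinct grid squares. Split the occupied squares into maximal horizontal runs, of lengths $\ell_1,\dots,\ell_r$.

Since $\Omega$ is convex, each run either is followed by an unoccupied square meeting $\Omega$, or ends at the last square of its row that meets $\Omega$. Hence
$$r\le M-n+O(\sqrt n)=O(\delta n).$$

Two points in horizontally adjacent squares have vertical distance less than $1$. Their horizontal distance must therefore be at least $1$. So along each run, the fractional parts of the horizontal coordinates are nondecreasing. The volume available to these $n$ fractional parts is at most
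$$\prod_{i=1}^r\frac1{\ell_i!}\le\frac{r^n}{n!}\le\Bigl(\frac{er}{n}\Bigr)^n\le(C_1\delta)^n,$$
where the first inequality follows from the multinomial theorem.

Vertical runs give the same bound for the vertical fractional parts. Thus $Q_n(d)\le(M/A)^n(C_1\delta)^{2n}$, which proves the upper bound in (10).

**Lower bound.** Let $d^*=\lfloor\sqrt{2n+2}\rfloor-2$. This is the largest integer for which $(n,d^*)$ is feasible. By (1), there is a $\sigma\in S_n$ with $\operatorname{br}(\sigma)\ge d^*+2$. Put
$$w=1+\lfloor(d^*-d)/4\rfloor.$$

Split the rows into consecutive blocks of size $w$, with possibly one smaller block, and do the same for the columns. Permute the rows and columns of $G_\sigma$ arbitrarily within blocks. Each distance decreases by at most $4(w-1)\le d^*-d$, so every resulting permutation has $\operatorname{br}\ge d+2$.

These permutations are all distinct. Indeed, the product of a row block and a column block has diameter at most $2(w-1)<d^*+2$, so it contains at most one dot. Each dot stays in its own product of blocks. The resulting graph therefore determines the image of every dot, and hence of every row and column.

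Since $w=O(\sqrt n)$, we have $w^{2w}\le e^{O(n)}$. It follows that
$$P(n,d)\ge\frac{(w!)^{2\lfloor n/w\rfloor}}{n!}\ge\frac{e^{-2n}w^{2n-2w}}{n^n}\ge e^{-O(n)}\Bigl(\frac{w^2}{n}\Bigr)^n.$$

Finally, put $y=\sqrt{2n}-d$. Then
$$4w\ge d^*-d+1\ge\max(1,y-2)\ge y/3,\qquad \delta\le1-\frac{d^2}{2n}\le\frac{2y}{\sqrt{2n}}.$$
So $w^2/n\ge\delta^2/288$. This proves (10), and with it Theorem 2. ∎

## 5. Proof of Theorem 3

**Proposition 9.** If $n\to\infty$ and $\lambda/2n\to\eta\in(0,1)$, then $\frac1n\log P(n,d)\to-f(\eta)$.

*Proof.* Note that $d\sim\sqrt{2\eta n}$.

**Upper bound.** Apply Lemma 8 with $w=\lceil n^{1/4}\rceil$. For each fixed $\eta'\in(0,\eta)$ it gives $P(n,d)\le e^{o(n)}q_n(\eta')$. By (3) and the continuity of $f$,
$$\limsup\tfrac1n\log P(n,d)\le-f(\eta).$$

**Lower bound.** We construct separated configurations whose coordinates are so evenly spread that passing to ranks cannot shrink distances by much.

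*Parameters.* Fix $\eta'\in(\eta,1)$ and put $s=\sqrt{2\eta'}$. Choose $\varepsilon\in(0,1/2)$ with $(1-2\varepsilon)(s-4\varepsilon)>\sqrt{2\eta}$. For a positive integer $N$, put
$$M=\lceil(\sqrt N+s)/\varepsilon\rceil+1,\qquad b=M\varepsilon.$$
Then $\sqrt N+s+\varepsilon\le b\le\sqrt N+s+2\varepsilon$. Take $N$ so large that $q_N(\eta')>0$ and
$$(1-2\varepsilon)(s-4\varepsilon)\sqrt N/b>\sqrt{2\eta}. \tag{11}$$
These parameters stay fixed as $n\to\infty$, and implied constants may depend on them.

Let $m$ be the least multiple of $2M$ such that $n':=m^2N\ge n$. Then $m\asymp\sqrt n$ and $n'-n=O(m)$.

*Staggered blocks.* Let $\phi:\mathbb Z/m\mathbb Z\to\{0,\dots,M-1\}$ repeat the sequence
$$0,1,\dots,M-1,M-1,\dots,1,0.$$
On the torus $(\mathbb R/mb\mathbb Z)^2$, define the blocks
$$B_{ij}=\bigl(ib+\varepsilon\phi(j),\ jb+\varepsilon\phi(i)\bigr)+[0,\sqrt N)^2,\qquad i,j\in\mathbb Z/m\mathbb Z.$$
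They have two properties.

(a) *Points in different blocks are at distance at least $s$.* Write $\|\cdot\|$ for cyclic distance in $\mathbb Z/m\mathbb Z$. For $(i,j)\ne(i',j')$, assume by symmetry that $\|i-i'\|\ge\|j-j'\|$. Since $\phi$ is $1$-Lipschitz, the horizontal offsets of the two blocks are at circular distance at least
$$b\|i-i'\|-\varepsilon\|j-j'\|\ge b-\varepsilon\ge\sqrt N+s.$$

(b) *Each of the $mM$ multiples of $\varepsilon$ modulo $mb$ is the horizontal offset of exactly $m/M$ blocks.* This holds because the offset is $\varepsilon(iM+\phi(j))$, and $\phi$ takes each value $m/M$ times. The same is true of vertical offsets.

*A separated configuration.* Take independent uniform points $\xi_1,\dots,\xi_{n'}$ on the torus. Let $\mathcal A$ be the event that every block contains exactly $N$ points, at pairwise $L^1$ distances at least $s$. Then
$$\Pr(\mathcal A)=\frac{n'!}{(N!)^{m^2}}\Bigl(\frac{N}{m^2b^2}\Bigr)^{n'}q_N(\eta')^{m^2}\ge\Bigl(\frac N{b^2}\Bigr)^{n'}\Bigl(\frac{q_N(\eta')}{e\sqrt N}\Bigr)^{m^2}. \tag{12}$$
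By (a), on $\mathcal A$ all the points are at pairwise distances at least $s$. This remains true when we view them in the square $[0,mb)^2$.

*Even coordinates.* Condition on $\mathcal A$. The unlabelled configurations in the blocks, translated back to $[0,\sqrt N)^2$, are then independent and identically distributed.

Cut the square into $mM$ vertical strips of width $\varepsilon$, and also into $mM$ horizontal strips of width $\varepsilon$. By (b), every strip has the same expected number of points, namely
$$\nu=\frac{n'}{mM}=\frac{\varepsilon\sqrt N}{b}\sqrt{n'}.$$
The number of points in a strip is a sum of independent variables with values in $[0,N]$. By Chernoff's bound, it is less than $(1-\varepsilon)\nu$ with probability at most $\exp(-\varepsilon^2\nu/2N)$.

Now discard $\xi_{n+1},\dots,\xi_{n'}$. Given the unlabelled configuration, these form a uniformly random subset of size $n'-n$. By (b), a strip meets at most $m$ blocks, so it contains at most a fraction $1/m$ of the points. The probability that it loses at least $r=\lceil\varepsilon\nu\rceil$ points is at most
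$$\binom{n'-n}{r}m^{-r}\le\frac{O(1)^r}{r!}.$$

There are $O(\sqrt n)$ strips, and $\nu\asymp\sqrt n$. So with conditional probability $1-o(1)$, every strip contains at least $(1-2\varepsilon)\nu$ of the points $\xi_1,\dots,\xi_n$.

*Passing to ranks.* Suppose that this event occurs. Two points whose first coordinates differ by $x$ have at least $x/\varepsilon-2$ whole vertical strips between them. The same holds for second coordinates and horizontal strips. The rank permutation $\pi$ of $\xi_1,\dots,\xi_n$ therefore satisfies
$$\operatorname{br}(\pi)\ge(1-2\varepsilon)\nu\Bigl(\frac s\varepsilon-4\Bigr)=(1-2\varepsilon)(s-4\varepsilon)\frac{\sqrt N}{b}\sqrt{n'}.$$
By (11), this is at least $d+2$ for large $n$.

Without the conditioning, $\pi$ is uniform on $S_n$. Hence $P(n,d)\ge(1-o(1))\Pr(\mathcal A)$, and (12) gives
$$\liminf\frac1n\log P(n,d)\ge\log\frac N{b^2}+\frac1N\log\frac{q_N(\eta')}{e\sqrt N}.$$
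As $N\to\infty$, the right side tends to $-f(\eta')$. Letting $\eta'\downarrow\eta$ completes the proof. ∎

*Proof of Theorem 3.* Theorem 2 and Proposition 9 together give
$$f(\eta)=-2\log(1-\eta)+O(\eta^2)\qquad(0<\eta<1), \tag{13}$$
with an absolute implied constant. So $f$ is positive near $0$. It is nondecreasing by its definition, so it is positive on all of $(0,1)$.

Take any sequence of feasible pairs with $n\to\infty$, and put $\eta_n=\lambda/2n\in(0,1)$. We must show that
$$\frac{-\log P(n,d)}{n\,f(\eta_n)}\to1.$$
By passing to subsequences, we may assume that $\eta_n\to\eta\in[0,1]$.

If $0<\eta<1$, the claim follows from Proposition 9, since $f$ is continuous and positive.

If $\eta\in\{0,1\}$, use Theorem 2 and (13). Both $-\frac1n\log P(n,d)$ and $f(\eta_n)$ equal $-2\log(1-\eta_n)+O(\eta_n^2)$. At either endpoint $\eta_n^2=o(-\log(1-\eta_n))$, so their ratio tends to $1$. ∎
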